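\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,framed}

\newtheorem{thrm}{Theorem}[subsection]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{corr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{nttn}[thrm]{Notation}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand\lT{\lambda\mathcal T}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\Ker{\mathrm{Ker}}
\newcommand\val{\mathrm{val}}
\newcommand\Hi{\mathsf{Hi}}
\newcommand\Lo{\mathsf{Lo}}
\newcommand\ms{{\mapsfrom}}
\newcommand\ssm{{:=}}
\newcommand\red{\twoheadrightarrow}
\newcommand\code[1]{\overline{#1}}

\title{Representation of algebraic lattices as intervals of $\lambda$-theories, with a proof that the lattice of $\lambda$-theories satisfies no nontrivial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

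\begin{abstract}
The intervals in the lattice of theories of the pure untyped $\lambda$-calculus are, up to isomorphism, exactly the algebraic lattices with at most countably many compact elements.
This proves Salibra's conjecture that the lattice of $\lambda$-theories satisfies no nontrivial lattice identity.
The method is to make closed terms behave like nominal atoms, and to obtain theories as syntactic congruences.
\end{abstract}

\noindent\emph{Keywords:} lambda-calculus, lambda-theories, algebraic lattices, subgroup lattices, nominal techniques, duality.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper determines which lattices occur as intervals in $\lT$, the lattice of equational theories of the pure untyped $\lambda$-calculus.
An interval has to be algebraic, with at most countably many compact elements.
We prove that nothing more is required.

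There are three steps:
\begin{itemize}
\item
We construct an interval of $\lT$ isomorphic to the lattice of subgroups of the free product of three groups of order two.
\item
We deduce that every algebraic lattice with at most countably many compact elements is an interval of $\lT$.
\item
We deduce that a lattice identity holds in $\lT$ only if it holds in all lattices.
This was conjectured by Salibra; see \cite{LS04,MS10}.
\end{itemize}
The proof draws on three earlier ideas:
\begin{itemize}
\item
the use of \emph{atoms} as generic arguments, from the nominal duality theory of Gabbay and Gabbay \cite{GG17};
\item
\emph{pushing a subterm to infinity} in a B\"ohm tree \cite{BBKV78,Bar84}; and
\item
the representation of algebraic lattices by \emph{intervals of subgroups} \cite{Tum89,RT08}.
\end{itemize}

\subsection{The contributions in brief}

We set each result beside the strongest earlier one known to us.
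\begin{enumerate}
\item
Manzonetto and Salibra realised the finite Boolean lattices as intervals of $\lT$ \cite{MS08}.
Theorem~\ref{thrm.intervals} characterises all the intervals.
Each of them can be realised by consistent theories that are both sensible and extensional.
\item
Salibra proved that $\lT$ is not modular \cite{Sal01}.
Lusin and Salibra proved that each nontrivial lattice identity fails once enough constants are added to the calculus \cite{LS04}.
Corollary~\ref{corr.identities} needs no constants, and covers all universal sentences.
\item
Visser embedded every countable partial order in $\lT$ \cite{Vis80}.
We embed every countable lattice, preserving meets and joins.
For finite lattices, recursively enumerable theories suffice (Theorem~\ref{thrm.re}).
\item
We also locate the first-order theory of $\lT$: it is equivalent to true second-order arithmetic (Theorem~\ref{thrm.soa}).
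\end{enumerate}

\subsection{The point of atoms and of the dual action}

Suppose we have a family of closed terms, and we impose equations between them.
It is easy to control \emph{joins} of the resulting theories.
It is harder to control \emph{meets}, and harder again to exclude unwanted theories lying between the ones we intended.
These tasks require upper bounds on theories, and a presentation by equations supplies only lower bounds.

Gabbay and Gabbay \cite{GG17} study terms through \emph{points}, which are sets of terms closed under reduction.
Substitution acts on points backwards, by inverse image; they call this the \emph{amgis-action}.
Two terms can then be compared by how they act on points.
Our upper bounds are syntactic congruences, which can be written in this form.

To compute the action we need terms that behave like atoms, so that a calculation made with some of them can be repeated with any others.
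Constants have this property, but the pure calculus has no constants.
We construct closed terms, called \emph{names}, that have it too.
A name stores a word.
A context can add letters to the word, but it cannot branch on them.
If we read the letters as generators of a group, then anything that a context does to the word can be undone.
So a context either reveals a name or makes it irrelevant, and this is what excludes the unwanted theories.

We use the analogy with atoms and some notation from \cite{GG17} but none of its theorems, and no knowledge of nominal sets is assumed.

\subsection{Plan of the paper}

Section~\ref{sect.background} recalls the published results that we use.
Section~\ref{sect.points} obtains theories from points.
Section~\ref{sect.names} constructs the names; the results to look at are Lemma~\ref{lemm.someany} and Propositions~\ref{prop.dichotomy} and~\ref{prop.collapse}.
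Section~\ref{sect.representation} maps subgroups to theories and back, and Theorem~\ref{thrm.iso} shows that the maps are inverse.
Section~\ref{sect.applications} draws the consequences.
Related work is discussed in the Conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on theories, lattices, and groups}
\label{sect.background}

\subsection{Basic definitions}

\begin{nttn}
Terms are pure $\lambda$-terms up to $\alpha$-equivalence, and $\equiv$ is identity of terms.
Write $\Lambda^0$ for the closed terms.
Fix a variable $a$, and write $\Lambda(a)$ for the terms with no free variable other than $a$.
For $i\in\{1,2,3\}$ put
$$
\mathsf I\equiv\lambda x.x,
\qquad
\pi_i\equiv\lambda x_1x_2x_3.x_i,
\qquad
\langle M_1,M_2,M_3\rangle\equiv\lambda x.xM_1M_2M_3,
$$
where $x$ is not free in the $M_i$.
Write $\Omega$ for $(\lambda x.xx)(\lambda x.xx)$, and $M\pi_1^k$ for $M$ applied successively to $k$ copies of $\pi_1$.
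\end{nttn}

\begin{defn}
A \textbf{$\lambda$-theory} is an equivalence relation on terms that contains $\beta$-conversion and is compatible with application and abstraction.
The $\lambda$-theories, including the inconsistent one, form a complete lattice $\lT$ under inclusion.

Write $M=_TN$ for $(M,N)\in T$, and $T+E$ for the least $\lambda$-theory containing $T$ and a set of equations $E$.
For $S\subseteq T$, the \textbf{interval} $[S,T]$ consists of \emph{all} $\lambda$-theories between $S$ and $T$.
\end{defn}

Lemma~\ref{lemm.closed} is standard.
We will use it silently to define and compare theories on closed terms.

\begin{lemm}
\label{lemm.closed}
Restriction to $\Lambda^0$ is an order isomorphism from $\lT$ to the set of equivalence relations $R$ on $\Lambda^0$ that contain $\beta$-conversion and satisfy
$$
M\mathrel RN\quad\text{implies}\quad c[a\ssm M]\mathrel Rc[a\ssm N]\qquad(c\in\Lambda(a)).
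$$
\end{lemm}
\begin{proof}
The restriction of a theory has these properties.
Restriction is an order embedding, since $M=_TN$ if and only if $\lambda\vec x.M=_T\lambda\vec x.N$.

Given $R$, put $M=_TN$ when $\lambda\vec x.M\mathrel R\lambda\vec x.N$ for some list $\vec x$ that closes both terms.
Suppose this holds, $C$ is a context, and $\vec y$ closes $C[M]$ and $C[N]$.
Take $a$ fresh, and let $c$ be $\lambda\vec y.C[a\vec x]$ with any free variables other than $a$ replaced by $\mathsf I$.
Then $c[a\ssm\lambda\vec x.M]=_\beta\lambda\vec y.C[M]$, and likewise for $N$.
So $\lambda\vec y.C[M]\mathrel R\lambda\vec y.C[N]$.
It follows that the choice of $\vec x$ does not matter, and that $T$ is a $\lambda$-theory restricting to $R$.
\end{proof}

\subsection{Four base theories}

A term is \textbf{solvable} when it has a head normal form.
Write $\lambda\beta$ for the least $\lambda$-theory, and $\mathcal H$ for the least one that equates all unsolvable terms.
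Adding $\eta$ gives $\lambda\beta\eta$ and $\mathcal H\eta$.
A theory is \textbf{sensible} when it contains $\mathcal H$, and \textbf{extensional} when it contains $\lambda\beta\eta$.
An \textbf{$\Omega$-step} replaces an unsolvable subterm other than $\Omega$ by $\Omega$.

The following facts are in \cite{Bar84}; see Chapter~3 and Section~15.2 for part~1, and Chapters~14 and~16 for part~2.

\begin{thrm}
\label{thrm.classical}
\begin{enumerate}
\item
The theories $\lambda\beta$, $\lambda\beta\eta$, $\mathcal H$, and $\mathcal H\eta$ are the conversion relations of $\beta$-, $\beta\eta$-, $\beta\Omega$-, and $\beta\eta\Omega$-reduction respectively.
All four reductions are confluent.
\item
Equality of B\"ohm trees is a sensible $\lambda$-theory $\mathcal B$.
It equates no solvable term with an unsolvable one, and its extension $\mathcal B\eta$ by $\eta$ is consistent.
\end{enumerate}
\end{thrm}

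\begin{nttn}
From now on $\Pi$ is any one of the four theories in part~1.
Write $\to$ for its one-step reduction and $\red$ for the reflexive transitive closure of $\to$.
\end{nttn}

\subsection{Lattices of subgroups}

An element of a complete lattice is \textbf{compact} when, whenever it lies below the join of a set, it lies below the join of a finite subset.
The lattice is \textbf{algebraic} when every element is a join of compact elements.
It is \textbf{$\omega$-algebraic} when in addition there are at most countably many compact elements.
Write $\Sub(Q)$ for the lattice of subgroups of a group $Q$.

\begin{thrm}
\label{thrm.tuma}
\begin{enumerate}
\item
(Repnitski\u{\i} and T\r{u}ma \cite{RT08}, refining \cite{Tum89}.)
Every $\omega$-algebraic lattice is isomorphic to an interval of $\Sub(Q)$ for some countable group $Q$.
\item
(Pudl\'ak and T\r{u}ma \cite{PT80}.)
Every finite lattice embeds in the partition lattice of a finite set, and hence in $\Sub(Q)$ for some finite group $Q$.
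\end{enumerate}
\end{thrm}

\begin{defn}
A \textbf{word} is a finite string over $\{1,2,3\}$.
We let $u,v,w$ range over words, and $\varepsilon$ is the empty word.
Let
$$
G=\langle\, t_1,t_2,t_3\mid t_1^2=t_2^2=t_3^2=e\,\rangle ,
$$
and for $w=i_1\dots i_k$ write $[w]=t_{i_1}\cdots t_{i_k}$.
Every element of $G$ has the form $[w]$.
\end{defn}

\begin{corr}
\label{corr.G}
\begin{enumerate}
\item
Every $\omega$-algebraic lattice is isomorphic to an interval of $\Sub(G)$.
\item
Every finite lattice is isomorphic to a sublattice of $\Sub(G)$ consisting of subgroups of finite index.
\end{enumerate}
\end{corr}
\begin{proof}
The words of even length give a subgroup of $G$ of index two, which is free of rank two.
So $G$ has a free subgroup of countably infinite rank, and free subgroups of finite index of every finite rank at least two.
Thus any countable group $Q$ is the image of a subgroup $F$ of $G$ under a homomorphism $f$, and if $Q$ is finite then $F$ and $\ker f$ may be taken of finite index.
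Inverse image under $f$ is an isomorphism from $\Sub(Q)$ to $[\ker f,F]$.
Now use Theorem~\ref{thrm.tuma}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Points and the dual of substitution}
\label{sect.points}

\subsection{The amgis-action}

Definition~\ref{defn.point} writes the syntactic congruence in the notation of the points and the amgis-action of \cite{GG17}, for closed terms and conversion.

\begin{framed}
\begin{defn}
\label{defn.point}
A \textbf{point} is a subset $p\subseteq\Lambda^0$ closed under $=_\Pi$.
For $M\in\Lambda^0$ define
$$
p[M\ms a]=\{c\in\Lambda(a)\mid c[a\ssm M]\in p\}.
$$
The \textbf{kernel} $\Ker(\mathcal P)$ of a set of points $\mathcal P$ relates $M$ and $N$ when $p[M\ms a]=p[N\ms a]$ for every $p\in\mathcal P$.
\end{defn}
\end{framed}

\subsection{Kernels are theories}

\begin{lemm}
\label{lemm.kernel}
\begin{enumerate}
\item
$\Ker(\mathcal P)$ is a $\lambda$-theory containing $\Pi$.
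\item
If every point in $\mathcal Q$ is a union of points in $\mathcal P$, then $\Ker(\mathcal P)\subseteq\Ker(\mathcal Q)$.
\end{enumerate}
\end{lemm}
\begin{proof}
The kernel is an equivalence relation, and contains $\Pi$ because points are closed under $=_\Pi$.
It satisfies the remaining condition of Lemma~\ref{lemm.closed} because
$$
d\in p[\,c[a\ssm M]\,\ms a]
\quad\text{if and only if}\quad
d[a\ssm c]\in p[M\ms a].
$$
Part~2 holds because inverse images preserve unions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closed terms as atoms}
\label{sect.names}

\subsection{Names and their reducts}

For a letter $i$ and a term $M$, write $i{*}M$ for $\lambda q.q\,\pi_i\,M$, where $q$ is not free in $M$.
Code words as closed terms by $\code\varepsilon\equiv\mathsf I$ and $\code{iw}\equiv i{*}\code w$.

\begin{framed}
\begin{defn}
\label{defn.names}
Define closed terms
\begin{align*}
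W&\equiv\lambda zyx.\,x\,(y\,(1{*}z)\,y)\,(y\,(2{*}z)\,y)\,(y\,(3{*}z)\,y),
\\
V_w&\equiv\lambda yx.\,x\,(y\,\code{1w}\,y)\,(y\,\code{2w}\,y)\,(y\,\code{3w}\,y),
\\
n^0_w&\equiv W\,\code w\,W,
\qquad\qquad
n^1_w\equiv V_w\,W.
\end{align*}
Call $n^0_w$ and $n^1_w$ the \textbf{names} of $w$.
We abbreviate $n^0_w$ to $n_w$.
\end{defn}
\end{framed}

\begin{lemm}
\label{lemm.names}
\begin{enumerate}
\item\label{names.steps}
Each name contains exactly one redex, and the corresponding steps are
$$
n^0_w\to n^1_w\to\langle n_{1w},n_{2w},n_{3w}\rangle .
$$
In particular $n_w\pi_i=_\beta n_{iw}$.
\item\label{names.disjoint}
Names are closed applications, and are not head normal forms.
The term $n^m_w$ determines $m$ and $w$.
No name is a proper subterm of a name.
\item\label{names.bohm}
All names have the same B\"ohm tree.
\end{enumerate}
\end{lemm}
\begin{proof}
By inspection $\code w$, $W$, and $V_w$ are $\beta\eta$-normal.
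So the only $\beta\eta$-redex in $n^0_w$ is $W\code w$, which contracts to $V_w$, and the only one in $n^1_w$ is the whole term.
Every proper subterm of a name has a normal form, and the name itself has a head normal form.
So there are no $\Omega$-steps.
This proves part~1.

The first two assertions of part~2 can be read off from the definition.
For the third, names are not normal, and the only proper subterms of names that are not normal are the terms $W\code w$.
These are not names, since $\code w\not\equiv W$.

By part~1 the B\"ohm tree of every name is the infinite tree $\tau=\langle\tau,\tau,\tau\rangle$.
\end{proof}

\begin{defn}
The \textbf{unfoldings} of $w$ are defined inductively:
\begin{itemize}
\item
$n^0_w$ and $n^1_w$ are unfoldings of $w$.
\item
If $Z_i$ is an unfolding of $iw$ for $i=1,2,3$, then $\langle Z_1,Z_2,Z_3\rangle$ is an unfolding of $w$.
\end{itemize}
We view an unfolding as a finite ternary tree with names at its \textbf{leaves}.
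\end{defn}

\begin{lemm}
\label{lemm.unfold}
\begin{enumerate}
\item
Every reduct of $n_w$ is an unfolding of $w$.
\item
The only occurrences of names in an unfolding are its leaves.
\item
If $n_u=_\Pi n_w$ then $u=w$.
\end{enumerate}
\end{lemm}
\begin{proof}
A subterm of an unfolding that does not lie within a leaf is a head normal form.
So it is not a name, a $\beta$-redex, or unsolvable.
Nor is it an $\eta$-redex, since the components of each triple are closed.
Parts~1 and~2 follow using Lemma~\ref{lemm.names}.

For part~3, by confluence some $Z$ is an unfolding of both $u$ and $w$.
If its leftmost leaf is at depth $d$, then this leaf is a name of both $1^du$ and $1^dw$.
\end{proof}

\subsection{Schemes and the some/any property}

We now replace names by variables, so that one calculation can stand for many.

\begin{defn}
Fix distinct variables $b^m_{v,j}$, called \textbf{atoms}, for $m\in\{0,1\}$, words $v$, and \textbf{indices} $j\in\mathbb N$.
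They are different from $a$ and are never used as bound variables.
\begin{itemize}
\item
A \textbf{scheme} $s$ is a term all of whose free variables are atoms.
\item
An \textbf{assignment} $\rho$ or $\sigma$ is a function from indices to words that takes the value $\varepsilon$ at all but finitely many indices.
\item
For a term $r$, write $r\rho$ for the result of replacing each atom $b^m_{v,j}$ in $r$ by the name $n^m_{v\rho(j)}$.
\end{itemize}
\end{defn}

Lemma~\ref{lemm.someany} plays the part of the some/any property of nominal atoms \cite{GP02,GG17}: a reduction under some assignment can be made under any assignment.

\begin{lemm}
\label{lemm.someany}
Suppose $s$ is a scheme and $s\rho\red N$.
Then there is a scheme $s'$ such that
$$
s'\rho\equiv N
\qquad\text{and}\qquad
s\sigma\red s'\sigma\ \text{ for every assignment }\sigma .
$$
\end{lemm}
\begin{proof}
It suffices to treat one step.
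The contracted redex either lies within a name that was substituted for an atom, or is $r\rho$ for a subterm $r$ of $s$ that is not a variable.
This gives four cases.
\begin{itemize}
\item
\emph{The redex lies within a substituted name.}
Use Lemma~\ref{lemm.names}(\ref{names.steps}).
If the atom is $b^0_{v,j}$, replace that occurrence by $b^1_{v,j}$.
If it is $b^1_{v,j}$, replace that occurrence by $\langle b^0_{1v,j},b^0_{2v,j},b^0_{3v,j}\rangle$.
\item
\emph{The step contracts $r\rho$ as a $\beta$-redex.}
Then $r\equiv r_1r_2$ and $r_1\rho$ is an abstraction.
Names are applications, so $r_1$ is an abstraction.
Contract $r$ in $s$; this commutes with the substitution of closed terms for atoms.
\item
\emph{The step contracts $r\rho$ as an $\eta$-redex.}
Then $r\equiv\lambda x.r_1$ and $r_1\rho\equiv Px$, with $x$ not free in $P$.
Names are closed, so $r_1\equiv r_2x$ with $x$ not free in $r_2$.
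Contract $r$ in $s$.
\item
\emph{The step replaces the unsolvable term $r\rho$ by $\Omega$.}
By Lemma~\ref{lemm.names}(\ref{names.bohm}) and Theorem~\ref{thrm.classical}(2), $r\sigma=_{\mathcal B}r\rho$ for every $\sigma$.
So every $r\sigma$ is unsolvable.
Replace $r$ by $\Omega$ in $s$.
\qedhere
\end{itemize}
\end{proof}

\subsection{The value of a term}

\begin{defn}
Say that $M\in\Lambda^0$ \textbf{has a value} when $M\pi_1^k=_\Pi n_w$ for some $k$ and $w$.
In this case define
$$
\val(M)=[1^kw]\in G .
$$
\end{defn}

\begin{lemm}
\label{lemm.val}
The value is well-defined and invariant under $=_\Pi$, and $\val(n_w)=[w]$.
If $M$ has a value, then for every sufficiently large even $k$ there is a word $u$ with $M\pi_1^k=_\Pi n_u$ and $[u]=\val(M)$.
\end{lemm}
\begin{proof}
If $M\pi_1^k=_\Pi n_w$ then $M\pi_1^{k+l}=_\Pi n_{1^lw}$, and by Lemma~\ref{lemm.unfold}(3) no other word than $1^lw$ can appear here.
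Also $[1^{k+l}1^lw]=[1^kw]$, because $t_1^2=e$.
All the assertions follow.
\end{proof}

\begin{rmrk}
It would not do to observe only whether $M$ itself is convertible to a name.
The term $\langle n_1,n_2,n_3\rangle$ is convertible to $n_\varepsilon$, and ceases to be convertible to a name if we change just one component.
Following a single branch avoids this problem, as we now show.
\end{rmrk}

\begin{prop}
\label{prop.dichotomy}
Suppose $s$ is a scheme and $s\rho$ has a value for some $\rho$.
Then $s\sigma$ has a value for every $\sigma$, and one of the following holds:
\begin{enumerate}
\item
There is $g\in G$ such that $\val(s\sigma)=g$ for every $\sigma$.
\item
There are $g\in G$ and an index $j$ such that $\val(s\sigma)=g\,[\sigma(j)]$ for every $\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose $(s\rho)\pi_1^k=_\Pi n_w$.
By confluence and Lemma~\ref{lemm.unfold}(1), $(s\rho)\pi_1^k$ reduces to an unfolding $Z$.
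Apply Lemma~\ref{lemm.someany} to the scheme $s\pi_1^k$.
We obtain $s'$ such that $s'\rho\equiv Z$ and $(s\sigma)\pi_1^k\red s'\sigma$ for every $\sigma$.

Wherever $s'$ has an atom, $Z$ has a name.
So by Lemma~\ref{lemm.unfold}(2), $s'$ is $Z$ with some of its leaves replaced by atoms.
Let $r$ be the leftmost leaf of $s'$, and let $d$ be its depth.
Then
$$
(s\sigma)\pi_1^{k+d}=_\Pi r\sigma\qquad\text{for every }\sigma .
$$
If $r$ is a name $n^m_u$ then the first alternative holds, with $g=[1^{k+d}u]$.
If $r$ is an atom $b^m_{v,j}$ then the second holds, with $g=[1^{k+d}v]$.
\end{proof}

\subsection{Identifying all the names}

\begin{defn}
Define $\Hi=\Pi+\{n_u=n_w\mid u,w\text{ words}\}$.
\end{defn}

A derivation in $\Hi$ may alternate many times between conversions and exchanges of names.
Proposition~\ref{prop.collapse} says that one simultaneous exchange is enough.

\begin{lemm}
\label{lemm.approx}
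For closed terms, write $M\approx N$ when $M\equiv s\rho$ and $N\equiv s\rho'$ for some scheme $s$ and assignments $\rho,\rho'$.
Then $\approx$ is an equivalence relation.
\end{lemm}
\begin{proof}
By Lemma~\ref{lemm.names}(\ref{names.disjoint}), distinct occurrences of names in a term are disjoint.
So we may define $M^\circ$ by replacing every occurrence of a name $n^m_w$ in $M$ by a new symbol $\square_m$.
We show that $M\approx N$ if and only if $M^\circ\equiv N^\circ$.

An occurrence of a name in $s\rho$ either is one of those substituted for atoms, or is disjoint from all of those and so already occurs in $s$.
Hence $(s\rho)^\circ$ does not depend on $\rho$.

Conversely, suppose $M^\circ\equiv N^\circ$.
Number the occurrences of the new symbols.
Form $s$ by replacing the $j$th of them, say $\square_m$, by $b^m_{\varepsilon,j}$.
Let $\rho(j)$ and $\rho'(j)$ be the words named at that position in $M$ and $N$.
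Then $M\equiv s\rho$ and $N\equiv s\rho'$.
\end{proof}

\begin{prop}
\label{prop.collapse}
Suppose $M,N\in\Lambda^0$.
Then $M=_\Hi N$ if and only if
$$
M=_\Pi s\rho\qquad\text{and}\qquad N=_\Pi s\rho'
$$
for some scheme $s$ and assignments $\rho,\rho'$.
\end{prop}
\begin{proof}
All names are equal in $\Hi$, which gives the right-to-left implication.

For the converse, write $M\sim N$ when $M\red M'$ and $N\red N'$ for some $M'\approx N'$.
It suffices to prove that $\sim$ contains $\Hi$.
The relation $\sim$ is symmetric, contains $=_\Pi$ by confluence, and relates $n_u$ to $n_w$.
It is preserved by $c[a\ssm{-}]$ for $c\in\Lambda(a)$, because $c[a\ssm s]$ is a scheme whenever $s$ is.
So by Lemma~\ref{lemm.closed} it remains to prove transitivity.

Suppose
$$
M\red M'\approx N',\qquad N\red N',\qquad N\red N'',\qquad P\red P'\approx N''.
$$
Choose a common reduct $Z$ of $N'$ and $N''$.
By Lemma~\ref{lemm.someany}, $M'$ has a reduct $M''\approx Z$ and $P'$ has a reduct $P''\approx Z$.
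By Lemma~\ref{lemm.approx}, $M''\approx P''$.
So $M\sim P$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representation of subgroups as theories}
\label{sect.representation}

\subsection{The map from subgroups to theories}

For $X\subseteq G$, let $p_X$ be the set of closed terms that have a value in $X$.
By Lemma~\ref{lemm.val} this is a point.

\begin{framed}
\begin{defn}
\label{defn.Theta}
For a subgroup $K$ of $G$ define
\begin{align*}
\Theta(K)&=\Hi\cap\Ker\{p_{gK}\mid g\in G\},
\\
E(K)&=\{n_u=n_w\mid [u]K=[w]K\}.
\end{align*}
Write $\Lo$ for $\Theta(\{e\})$.
\end{defn}
\end{framed}

\begin{lemm}
\label{lemm.Theta}
\begin{enumerate}
\item
$\Theta(K)$ is a $\lambda$-theory, and $\Pi\subseteq\Lo\subseteq\Theta(K)\subseteq\Hi$.
\item
$n_u=_{\Theta(K)}n_w$ if and only if $[u]K=[w]K$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part~1 follows from Lemma~\ref{lemm.kernel}, since $p_{gK}$ is the union of the points $p_{\{h\}}$ for $h\in gK$.

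For part~2, note that $a\in p_{[u]K}[n_u\ms a]$.
If $n_u=_{\Theta(K)}n_w$ then also $a\in p_{[u]K}[n_w\ms a]$, which says that $[w]\in[u]K$.

Conversely, suppose $[u]K=[w]K$ and $c\in\Lambda(a)$.
Apply Proposition~\ref{prop.dichotomy} to the scheme $c[a\ssm b^0_{\varepsilon,0}]$.
Either neither of $c[a\ssm n_u]$ and $c[a\ssm n_w]$ has a value, or they have the same value, or their values are $g[u]$ and $g[w]$ for some $g$.
In each case they belong to the same points $p_{hK}$.
Since also $n_u=_\Hi n_w$, we have $n_u=_{\Theta(K)}n_w$.
\end{proof}

\subsection{The map from theories to subgroups}

\begin{lemm}
\label{lemm.KT}
For each $\lambda$-theory $T\supseteq\Lo$ there is a unique subgroup $K_T$ of $G$ such that
$$
n_u=_Tn_w\quad\text{if and only if}\quad [u]K_T=[w]K_T .
$$
The map $T\mapsto K_T$ is monotone, and $K_{\Theta(K)}=K$.
\end{lemm}
\begin{proof}
By Lemma~\ref{lemm.Theta}(2), $[u]=[w]$ implies $n_u=_\Lo n_w$.
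So the relation $n_u=_Tn_w$ descends to an equivalence relation on $G$.
Applying both sides to $\pi_i$ shows that this relation is invariant under left multiplication by $t_i$, and hence by every element of $G$.
A left-invariant equivalence relation on a group is the partition into left cosets of a subgroup, namely the class of $e$.
Monotonicity is clear, and the last assertion is Lemma~\ref{lemm.Theta}(2).
\end{proof}

\subsection{The isomorphism}

We still have to show that a theory in $[\Lo,\Hi]$ is determined by the names that it equates.

\begin{defn}
Call an index $j$ \textbf{visible} in a scheme $s$ when there are $c\in\Lambda(a)$ and $g\in G$ such that, for every assignment $\sigma$, the term $c[a\ssm s\sigma]$ has the value $g\,[\sigma(j)]$.
\end{defn}

\begin{lemm}
\label{lemm.visible}
Suppose $s$ is a scheme and $\rho,\rho'$ are assignments.
\begin{enumerate}
\item\label{vis.lo}
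If $\rho(j)=\rho'(j)$ for every $j$ visible in $s$, then $s\rho=_\Lo s\rho'$.
\item\label{vis.extract}
If $T\supseteq\Lo$ and $s\rho=_Ts\rho'$, then $[\rho(j)]K_T=[\rho'(j)]K_T$ for every $j$ visible in $s$.
\item\label{vis.generate}
If $[\rho(j)]K=[\rho'(j)]K$ for every $j$, then $s\rho=s\rho'$ holds in $\Pi+E(K)$.
\end{enumerate}
\end{lemm}
\begin{proof}
\begin{enumerate}
\item
The two terms are equal in $\Hi$.
Take $c\in\Lambda(a)$, and suppose one of $c[a\ssm s\rho]$ and $c[a\ssm s\rho']$ has a value.
Apply Proposition~\ref{prop.dichotomy} to the scheme $c[a\ssm s]$.
Both terms have values, and in the first alternative these are equal.
In the second alternative the values are $g[\rho(j)]$ and $g[\rho'(j)]$, where $c$ itself witnesses that $j$ is visible in $s$.
So again they are equal.
Thus $p_{\{h\}}[s\rho\ms a]=p_{\{h\}}[s\rho'\ms a]$ for every $h\in G$.
\item
Let $c$ and $g$ witness that $j$ is visible.
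By Lemma~\ref{lemm.val}, for a large enough even $k$ we have
$$
c[a\ssm s\rho]\,\pi_1^k=_\Pi n_u
\qquad\text{and}\qquad
c[a\ssm s\rho']\,\pi_1^k=_\Pi n_{u'},
$$
where $[u]=g[\rho(j)]$ and $[u']=g[\rho'(j)]$.
The left-hand sides are equal in $T$, so $[u]K_T=[u']K_T$ by Lemma~\ref{lemm.KT}.
Multiply on the left by $g^{-1}$.
\item
For every $v$ and $j$ we have $[v\rho(j)]K=[v\rho'(j)]K$.
Since $n^1_w=_\Pi n^0_w$, the two names substituted for each atom are equal in $\Pi+E(K)$.
\qedhere
\end{enumerate}
\end{proof}

\begin{prop}
\label{prop.determined}
If $\Lo\subseteq T\subseteq\Hi$ then $T=\Lo+E(K_T)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemm.KT}, $T$ contains $\Lo+E(K_T)$.

Conversely, suppose $M$ and $N$ are closed and $M=_TN$.
Since $T\subseteq\Hi$, Proposition~\ref{prop.collapse} gives $M=_\Pi s\rho$ and $N=_\Pi s\rho'$.
Let $\sigma$ agree with $\rho$ at the indices visible in $s$, and with $\rho'$ at all other indices.

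By Lemma~\ref{lemm.visible}(\ref{vis.lo}), $s\rho=_\Lo s\sigma$.
By Lemma~\ref{lemm.visible}(\ref{vis.extract}) and the choice of $\sigma$, we have $[\sigma(j)]K_T=[\rho'(j)]K_T$ for every $j$.
So by Lemma~\ref{lemm.visible}(\ref{vis.generate}), $s\sigma=s\rho'$ holds in $\Pi+E(K_T)$.
Hence $M=N$ holds in $\Lo+E(K_T)$.
\end{proof}

\begin{framed}
\begin{thrm}[Representation]
\label{thrm.iso}
The maps $K\mapsto\Theta(K)$ and $T\mapsto K_T$ are mutually inverse isomorphisms between $\Sub(G)$ and the interval $[\Lo,\Hi]$ of $\lT$.
Moreover $\Theta(K)=\Lo+E(K)$.
\end{thrm}
\end{framed}
\begin{proof}
By Lemmas~\ref{lemm.Theta} and~\ref{lemm.KT}, $\Theta(K)$ lies in the interval and $K_{\Theta(K)}=K$.
So Proposition~\ref{prop.determined} gives $\Theta(K)=\Lo+E(K)$, which is monotone in $K$.
For any $T$ in the interval, the same proposition now gives $T=\Theta(K_T)$.
So the two maps are monotone and mutually inverse.
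\end{proof}

\begin{rmrk}
The equation $\Theta(K)=\Lo+E(K)$ says that the upper bound obtained from points coincides with the lower bound obtained from equations.
The top of the interval is axiomatised over $\Pi$ by the single equation $n_\varepsilon=\langle n_\varepsilon,n_\varepsilon,n_\varepsilon\rangle$.
Indeed, applying projections to it yields $n_{vi}=n_v$ for every word $v$ and letter $i$.
\end{rmrk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to the lattice of $\lambda$-theories}
\label{sect.applications}

\subsection{Intervals and identities}

\begin{framed}
\begin{thrm}[Characterisation of intervals]
\label{thrm.intervals}
For a lattice $L$ the following are equivalent:
\begin{enumerate}
\item
$L$ is $\omega$-algebraic.
\item
$L$ is isomorphic to an interval of $\lT$.
\item
$L$ is isomorphic to an interval of $\lT$ contained in $[\mathcal H,\mathcal B]$.
\item
$L$ is isomorphic to an interval of $\lT$ contained in $[\mathcal H\eta,\mathcal B\eta]$.
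\end{enumerate}
\end{thrm}
\end{framed}
\begin{proof}
Suppose condition~1 holds.
By Corollary~\ref{corr.G}(1) and Theorem~\ref{thrm.iso}, $L$ is isomorphic to a subinterval of $[\Lo,\Hi]$, for each choice of $\Pi$.
By Lemma~\ref{lemm.names}(\ref{names.bohm}), $\Hi\subseteq\mathcal B$ if $\Pi=\mathcal H$, and $\Hi\subseteq\mathcal B\eta$ if $\Pi=\mathcal H\eta$.
This gives conditions~3 and~4, and each of these implies condition~2.

Finally, consider any interval $[S,T]$.
A directed union of $\lambda$-theories is a $\lambda$-theory.
So the compact elements of $[S,T]$ are the theories $S+E$ for finite $E\subseteq T$, and every element is a join of these.
There are only countably many finite sets of equations, so $[S,T]$ is $\omega$-algebraic.
\end{proof}

\begin{corr}[Salibra's conjecture]
\label{corr.identities}
Every countable lattice is isomorphic to a sublattice of $\lT$.
Consequently, a universal sentence in the language $\{\wedge,\vee\}$ holds in $\lT$ if and only if it holds in all lattices.
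In particular, $\lT$ satisfies no nontrivial lattice identity.

The same is true of $[\mathcal H,\mathcal B]$ and of $[\mathcal H\eta,\mathcal B\eta]$.
\end{corr}
\begin{proof}
Given a countable lattice, adjoin a least element.
The result embeds by principal ideals in its lattice of ideals.
That lattice is algebraic and its compact elements are the principal ideals, so Theorem~\ref{thrm.intervals} applies to it.

A universal sentence that fails in some lattice fails in a finitely generated sublattice.
This sublattice is countable, and the sentence fails in every lattice in which it embeds.
\end{proof}

\subsection{Recursively enumerable theories}

The recursively enumerable (r.e.) $\lambda$-theories form a sublattice of $\lT$.
Visser proved that it is densely ordered \cite{Vis80}, so it has no finite interval with more than one element.
Theorem~\ref{thrm.intervals} therefore cannot hold for r.e.\ theories.
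Finite sublattices are still unrestricted, because we can enumerate as much of $\Lo$ as is needed to get the meets right.

\begin{thrm}
\label{thrm.re}
Every finite lattice $L$ is isomorphic to a sublattice of $\lT$ consisting of consistent r.e.\ theories.
These can be taken to be extensional.
\end{thrm}
\begin{proof}
Take $\Pi$ to be $\lambda\beta$ or $\lambda\beta\eta$, so that $\Pi$ is r.e.
By Corollary~\ref{corr.G}(2), choose a lattice embedding $x\mapsto K_x$ of $L$ into the subgroups of finite index of $G$.
Write $E_x=E(K_x)$.
Each $E_x$ is decidable, since $[u]K_x$ can be computed from the action of $t_1,t_2,t_3$ on the finite set of cosets.

We define uniformly r.e.\ theories $S_0\subseteq S_1\subseteq\dots\subseteq\Lo$, starting from $S_0=\Pi$.
Given $S_k$, enumerate all $x,y\in L$, schemes $s$, and assignments $\rho,\rho'$ such that
\begin{equation}
\label{eq.both}
s\rho=s\rho'\quad\text{holds in both }S_k+E_x\text{ and }S_k+E_y .
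\end{equation}
For each of these, compute the assignment
$$
\sigma(j)=
\begin{cases}
\rho(j)&\text{if }[\rho(j)]K_{x\wedge y}=[\rho'(j)]K_{x\wedge y},
\\
\rho'(j)&\text{otherwise.}
\end{cases}
$$
Let $S_{k+1}$ be $S_k$ extended by all the resulting equations $s\rho=s\sigma$.

We check that $S_{k+1}\subseteq\Lo$.
By Theorem~\ref{thrm.iso}, the equation in~\eqref{eq.both} holds in $\Theta(K_x)\cap\Theta(K_y)=\Theta(K_{x\wedge y})$.
So by Lemma~\ref{lemm.visible}(\ref{vis.extract}), $\sigma$ agrees with $\rho$ at every index visible in $s$.
By Lemma~\ref{lemm.visible}(\ref{vis.lo}), $s\rho=_\Lo s\sigma$.

Now put $T_x=(\bigcup_kS_k)+E_x$.
This theory is r.e., and it is consistent because $T_x\subseteq\Hi\subseteq\mathcal B\eta$.
The map $x\mapsto T_x$ is monotone, and has three further properties:
\begin{itemize}
\item
\emph{It is injective.}
We have $E_x\subseteq T_x\subseteq\Theta(K_x)$, so the equations $n_u=n_w$ in $T_x$ are exactly those in $E_x$.
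\item
\emph{It preserves joins.}
The partition of $G$ into left cosets of $K_{x\vee y}$ is the join of the partitions for $K_x$ and $K_y$.
So $E_{x\vee y}$ follows from $E_x\cup E_y$ by transitivity.
\item
\emph{It preserves meets.}
Suppose closed terms $M$ and $N$ are equal in both $T_x$ and $T_y$.
By Proposition~\ref{prop.collapse}, $M=_\Pi s\rho$ and $N=_\Pi s\rho'$, and then~\eqref{eq.both} holds for some $k$.
With $\sigma$ as above, $s\rho=s\sigma$ holds in $S_{k+1}$.
By Lemma~\ref{lemm.visible}(\ref{vis.generate}), $s\sigma=s\rho'$ holds in $\Pi+E_{x\wedge y}$.
So $M=N$ holds in $T_{x\wedge y}$.
\qedhere
\end{itemize}
\end{proof}

\subsection{The first-order theory}

\begin{thrm}
\label{thrm.soa}
The first-order theory of the lattice $\lT$ and the set of true sentences of second-order arithmetic are many-one reducible to each other.
\end{thrm}
\begin{proof}
Under a G\"odel numbering, being a $\lambda$-theory is an arithmetical property of a set of numbers.
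This gives one reduction.

For the other, we associate a graph with each interval $J=[S,T]$:
\begin{itemize}
\item
The \emph{vertices} are the minimal elements of $J\setminus\{S\}$.
\item
Distinct vertices $U$ and $V$ are \emph{adjacent} when there is $R\in J$ strictly above $U\vee V$ such that every element of $J$ strictly below $R$ is below $U\vee V$.
\end{itemize}
Each vertex is generated over $S$ by one equation, so the graph is countable.
Call $J$ \emph{independent} when for each vertex $U$, some element of $J$ is above all the other vertices and not above $U$.
All these notions are first-order in $S$ and $T$.

If $J$ is independent and $X$ is any set of vertices, then the vertices below the join of $X$ in $J$ are exactly those in $X$.
So quantification over elements of $J$ simulates quantification over all sets of vertices.

Every countable simple graph $\Gamma$ arises from an independent interval.
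To see this, apply Theorem~\ref{thrm.intervals} to the lattice of all subgraphs of $\Gamma$, not necessarily induced.
This lattice is algebraic, and its compact elements are the finite subgraphs.
Its minimal nonempty elements are the single vertices, and deleting one vertex from $\Gamma$ witnesses independence.
A subgraph $R$ witnesses adjacency of two vertices exactly when it consists of those vertices and an edge between them.

Thus from a monadic second-order sentence $\phi$ about graphs we can compute a lattice sentence saying that $\phi$ holds in the graph of every independent interval.
It is true in $\lT$ if and only if $\phi$ holds in all countable graphs.

Finally, fix first-order formulas that define a copy of $(\mathbb N,+,\times)$ on a set of vertices of some countable graph \cite[Section~5.5]{Hod93}.
Given a sentence $\psi$ of second-order arithmetic, let $\phi$ say that if these formulas define a model of the Dedekind--Peano axioms, with induction for all sets, then that model satisfies $\psi$.
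The axioms are monadic and categorical.
So $\phi$ holds in all countable graphs if and only if $\psi$ is true.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

The intervals of $\lT$ are constrained only by the facts that syntax is countable and derivations are finite.
All possible intervals already occur between $\mathcal H$ and $\mathcal B$, where the unsolvable terms are identified and every equation preserves B\"ohm trees.

The proof uses two properties of names.
A context can pass on at most one stored word to the value that we observe (Proposition~\ref{prop.dichotomy}).
Also, a chain of exchanges of names can be replaced by a single exchange (Proposition~\ref{prop.collapse}).
Both come from treating names as atoms.

\subsection{Related work}

\subsubsection{The lattice of $\lambda$-theories}

Barendregt, Bergstra, Klop, and Volken showed that there is a continuum of sensible theories \cite{BBKV78}.
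Terms that carry a parameter invisible in their B\"ohm tree are a classical tool in that subject; see \cite[Chapter~16]{Bar84}.
Our names are terms of this kind, in which a context can also update the parameter.
Visser's results \cite{Vis80} use recursion theory, and concern the order rather than the lattice operations.

The algebraic study of $\lT$ is due to Salibra and his collaborators, and is surveyed in \cite{MS10}.
The closest result to Corollary~\ref{corr.identities} is that of Lusin and Salibra \cite{LS04}, in which the number of added constants depends on the identity to be refuted.

Other results concern the top of $\lT$.
Berline and Salibra found a consistent theory whose extensions form a distributive lattice \cite{BS06}.
The finite Boolean intervals of \cite{MS08} also reach the inconsistent theory.
Lusin and Salibra proved that $\lT$ satisfies certain nontrivial quasi-identities, including Lampe's zipper condition \cite{Lam86}.
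These mention the top element as a constant, so they do not conflict with Corollary~\ref{corr.identities}.

\subsubsection{Universal algebra}

Je\v{z}ek characterised the intervals in lattices of varieties of first-order algebras \cite{Jez76}, and Theorem~\ref{thrm.intervals} is the analogue of his result.
In his setting the operation symbols are free to be axiomatised as required.
Here they are fixed, and every theory contains $\beta$-conversion.

Restricting congruences to a subset on which the polynomials act as permutations or constants, and so passing to intervals of subgroups, is familiar from P\'alfy and Pudl\'ak \cite{PP80}.
The representation of abstract lattices by subgroups is entirely due to \cite{Tum89,RT08,PT80}.
Our contribution is the passage from subgroups to $\lambda$-theories.

\subsubsection{Nominal duality and contextual equivalence}

Gabbay and Gabbay \cite{GG17} fix a theory and use the space of all its points to represent it.
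We select a small family of points, and vary the family in order to vary the theory.
The kernel in Definition~\ref{defn.point} is also an instance of the syntactic congruence of algebra, and is a contextual equivalence in the manner of Morris \cite{Mor68}.
The some/any principle for atoms goes back to Gabbay and Pitts \cite{GP02}.

\subsection{Future work}

\subsubsection{Intervals that reach the top}

We have not characterised the lattices of \emph{all} extensions of a $\lambda$-theory.
They form a strictly smaller class than the intervals, since the zipper condition excludes the five-element modular nondistributive lattice.
Each of them is a lattice of equational theories in a countable first-order signature \cite{Sal00}.
We do not know whether the converse holds.

\subsubsection{Theories above B\"ohm tree equality}

Our names all have the same B\"ohm tree, so the construction says nothing about intervals above $\mathcal B$.
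A version for that region would have to store its information in $\eta$-expansions.
Which intervals occur there is a separate question.

\end{document}
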